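# Stable matching: a determinant criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which domains of firms' preferences guarantee a stable matching in many-to-one matching without transfers, whatever the workers' preferences and the number of workers of each type. Record how a firm's choice responds when one more worker becomes available, and form a matrix with one response for each type. A full-dimensional domain guarantees a stable matching if and only if every such matrix that can be reached from the identity through nonsingular mixtures of responses has determinant one. For an arbitrary domain this condition is necessary, and a slightly stronger one is sufficient. The existence theorems for substitutable preferences and for totally unimodular demand types are special cases. The proof rests on a refinement of the Brouwer degree.

## 1 Introduction

Since Gale and Shapley (1962), much of matching theory has sought conditions on preferences under which a stable matching exists. In markets without transfers, two kinds of conditions stand out. Substitutability (Kelso and Crawford, 1982; Roth, 1984) and its variants work because they make the market monotone. The total unimodularity condition of Huang (2023a) works because it allows a fractional stable matching to be rounded. Neither condition implies the other. Huang asked whether his theorem has a converse like the one Baldwin and Klemperer (2019; henceforth BK) proved for markets with transfers. He also asked how it relates to the fixed-point method used under substitutability.

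This paper gives one criterion that contains both conditions and is also necessary. Consider the following market, due to Che, Kim and Kojima (2019).

$$
\begin{aligned}
&f_1:\ \{w_1,w_2\}\succ\emptyset &\qquad &w_1:\ f_1\succ f_2\\
&f_2:\ \{w_1\}\succ\{w_2\}\succ\emptyset &\qquad &w_2:\ f_2\succ f_1
\end{aligned}\tag{1.1}
$$

It has no stable matching. Now give $f_1$ the substitutable preference

$$\{w_1,w_2\}\succ\{w_1\}\succ\{w_2\}\succ\emptyset. \tag{1.2}$$

A stable matching then exists for all preferences of the workers. Yet the two profiles have the same demand type in Huang's sense, so an exact criterion needs finer information.

We use the change in a firm's choice when a *single* worker becomes available, and we keep track of which worker it is. In (1.1), $f_2$ may respond to $w_1$ by $(1,-1)$, and $f_1$ may respond to $w_2$ by $(1,1)$. The *response matrix* with these columns has determinant 2. Under (1.2), $(1,1)$ is not a response, and every response matrix has determinant 1.

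Large determinants do not always destroy stability. A firm with a substitutable preference may replace three workers by $w_1$, while other firms replace $w_1$ by each of the three. These four responses have determinant $-2$, and two such groups side by side give determinant 4.

What separates this matrix from the one in (1.1) is its position relative to the identity. In (1.1), we can move from the identity to the response matrix by mixing responses, and the determinant stays positive along the way. We call such a matrix *linked*. Under substitutability, every route to the matrix of determinant 4 passes through a singular matrix.

We show that **a full-dimensional domain guarantees a stable matching if and only if every linked response matrix has determinant one.** Full-dimensionality is a richness assumption, much weaker than the usual one that all unit-demand preferences are allowed. Necessity holds without it. Sufficiency also holds without it, if we test the matrices reached by routes on which the determinant may touch zero but never turns negative.

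Two further results follow. On domains whose responses can be reversed, total unimodularity is necessary and sufficient, as in BK. And stable matchings exist when firms substitute among crews of complementary workers, a case that is neither substitutable nor totally unimodular.

### 1.1 Related literature

Ostrovsky (2008) extended substitutability to two groups of workers that complement each other, in parallel with Sun and Yang (2006). Huang (2021) allowed one group to affect the demand for another but not conversely. In our many-to-one setting, Section 4 recovers the existence theorems of Ostrovsky and Huang. With transfers, unimodularity was introduced by Danilov, Koshevoy and Murota (2001), and BK showed that it is necessary and sufficient.

Sönmez and Ünver (2010) and Hatfield and Kojima (2008) showed that substitutability cannot be relaxed when the other firms may have arbitrary responsive preferences. Such results exclude complementarities from every domain that contains those preferences. Boros, Gurvich and Vasin (1997) characterized the families of coalitions that guarantee a nonempty core, but their theorem does not use restrictions on how coalitions are ranked. Huang (2022a, 2022b, 2023b) gave balancedness and concavity conditions for markets with one worker of each type. They exploit that supply, and our results do not contain them. Che, Kim and Kojima (2019) and Nguyen and Vohra (2018) obtained approximate solutions instead of restricting preferences.

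Our results concern existence. Csáji (2026) showed that finding a stable matching is PPAD-complete already for unimodular hypergraphs.

We describe matchings by cutoffs, as do Balinski and Sönmez (1999) and Azevedo and Leshno (2016). The piecewise linear degree theory that we refine is that of Eaves and Scarf (1976). Interpolation was used to find integer fixed points by Iimura, Murota and Tamura (2005). Our Theorem 3 is similar in spirit to results on stable fixed points of monotone maps (Dancer and Hess, 1991), but it assumes no order structure. To our knowledge, it and the invariant in its proof are new.

Section 2 states the model and the criterion. Section 3 describes the method, and Section 4 applies the criterion to crews. The Appendix contains the proofs.

## 2 Model

### 2.1 Preliminaries

There is a set $W$ of $n$ worker types. A **market** has a finite set $F$ of firms and $q_w\ge1$ workers of each type $w$. Workers of type $w$ share a strict preference $\succ_w$ over the firms and being unmatched. A firm is acceptable to $w$ if it is preferred to being unmatched.

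Each firm hires at most one worker of each type and has a strict preference over $2^W$. Its best subset of $S$ is $Ch_f(S)$. We write $ind(S)$ for the indicator vector of $S$ and $e_w$ for $ind(\{w\})$.

A **matching** $\mu$ assigns a set $\mu(f)\subseteq W$ to each firm, with at most $q_w$ firms hiring type $w$. Type $w$ is **available** to $f$ at $\mu$ if either

- $w\in\mu(f)$, or
- $f$ is acceptable to $w$, and some worker of type $w$ is unmatched or works for a firm that $w$ ranks below $f$.

Let $A_f(\mu)$ be the set of types available to $f$.

**Definition 1.** A matching $\mu$ is **stable** if every employed worker finds her firm acceptable and $\mu(f)=Ch_f(A_f(\mu))$ for all $f$.

When every $q_w=1$, this is the model and the notion of stability in Huang (2023a).

A preference is **simple** if it ranks exactly one set above $\emptyset$, and that set is a singleton $\{w\}$. A **domain** is a set of firms' preferences that contains a simple preference for each $w$. It **guarantees a stable matching** if every market whose firms have preferences in the domain has one. To apply our sufficient conditions to a given market, take its firms' preferences together with simple preferences.

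### 2.2 Responses

Fix a domain.

**Definition 2.** A **response to $w$** is a nonzero vector
$$ind(Ch(S\cup\{w\}))-ind(Ch(S)),$$
where $w\notin S$ and $Ch$ is the choice function of a preference in the domain. The set of responses to $w$ is $\Delta_w$, and $\Delta=\bigcup_w\Delta_w$.

A firm that rejects the new worker does not change its choice. Hence $d_w=1$ for all $d\in\Delta_w$. Also $e_w\in\Delta_w$.

Say that $w$ **affects** $v$ if $d_v\ne0$ for some $d\in\Delta_w$. The strongly connected components of this relation are the **sectors**. For a sector $K$ and $w\in K$, let $\Delta_w^K$ consist of the responses to $w$ restricted to the coordinates in $K$.

A **response matrix** of $K$ is a $K\times K$ matrix whose column $w$ lies in $\Delta^K_w$ for each $w$. Let $\mathcal H_K$ be the polytope of matrices whose column $w$ lies in the convex hull of $\Delta_w^K$. All these matrices have unit diagonal, and the identity $I$ is one of them. A matrix in $\mathcal H_K$ is **fully mixed** if each column $w$ is a convex combination with positive weight on every element of $\Delta_w^K$.

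**Definition 3.** Let $J$ be a response matrix of a sector $K$ with $\det J>0$.

- $J$ is **linked** if there is a continuous path in $\mathcal H_K$ from $I$ to $J$ on which $\det>0$.
- $J$ is **weakly linked** if there is a continuous path from $I$ to $J$, fully mixed except possibly at its ends, on which $\det\ge0$.

A linked matrix is weakly linked, since the interior of its path can be pushed slightly toward a fully mixed matrix.

A domain is **full-dimensional** if $\Delta_w^K$ spans $\mathbb R^K$ for each sector $K$ and each $w\in K$. This holds, for example, for every domain that contains all unit-demand preferences. It also holds if the types lie on a line and, for each interval, some preference accepts only that interval.

### 2.3 Existence theorem

**Theorem 1.**

(i) *If some linked response matrix has determinant at least 2, the domain does not guarantee a stable matching.*

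(ii) *If every weakly linked response matrix has determinant 1, the domain guarantees a stable matching.*

(iii) *In a full-dimensional domain, every weakly linked response matrix is linked. Hence such a domain guarantees a stable matching if and only if every linked response matrix has determinant 1.*

There are finitely many response matrices. Whether one is linked is a question about the components of a semialgebraic set, and is therefore decidable (Basu, Pollack and Roy, 2006).

For domains that are not full-dimensional, a gap remains between (i) and (ii). It can arise only if the determinant and its gradient within $\mathcal H_K$ vanish together at a fully mixed matrix (Section 5.2). We do not know whether the condition on linked matrices is sufficient in this case.

The simplest use of the theorem needs no paths.

**Corollary 1.** *If every response matrix has determinant at most 1, the domain guarantees a stable matching.*

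Huang's demand type collects the changes in choice under all expansions of the available set. It therefore contains the responses of all firms in the market. Adding unit vectors preserves total unimodularity, so Corollary 1 contains his theorem. The corollary tests far fewer determinants, and it bounds them only from above.

**Example 1.** There are three types. Besides simple preferences, the domain contains
$$\{w_1,w_2\}\succ\emptyset,\qquad \{w_1,w_2,w_3\}\succ\emptyset,\qquad \{w_i,w_3\}\succ\{w_3\}\succ\emptyset\quad(i=1,2).$$
The domain has one sector and is full-dimensional. Every two types are complements. The responses $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ violate total unimodularity.

A response matrix has 0–1 columns $(1,a,a')$, $(b,1,b')$ and $(c,c',1)$, with $a'\le a$ and $b'\le b$. Its determinant is
$$1+(ab'c+a'bc')-(ab+a'c+b'c').$$
If one term of the first bracket equals 1, then $ab=1$. If both do, the second bracket equals 3. So the determinant is at most 1, and stable matchings are guaranteed.

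Now add the preference $\{w_2,w_3\}\succ\emptyset$. The set $\Delta$ does not change, but $(0,1,1)$ becomes a response to $w_2$. The matrix with columns $(1,1,0)$, $(0,1,1)$, $(1,0,1)$ is then a response matrix. On the segment from $I$ to it the determinant is $1+s^3$, $0\le s\le1$. By Theorem 1(i), the guarantee is lost.

With transfers, a change in demand can be triggered by moving the wage of any worker involved in it. The corresponding property here is the following. A domain is **reversible** if $d\in\Delta$ and $d_v\neq0$ imply $d_v\,d\in\Delta_v$.

**Theorem 2.** *A reversible domain guarantees a stable matching if and only if $\Delta$ is totally unimodular.*

Full-dimensionality is not needed here. Every domain in which each firm wants one fixed set of workers is reversible. It remains so if we add firms that choose between two disjoint sets, provided both rankings are allowed.

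As in BK, necessity requires the supply to vary. Consider the demand type formed by $\{w_1,w_2\}$, $\{w_1,w_3\}$, $\{w_1,w_4\}$ and $\{w_1,w_2,w_3,w_4\}$, whose determinant is $\pm2$. With one worker of each type, a stable matching always exists. Worker $w_1$ picks her favorite among the firms that can recruit an acceptable set of willing workers, and that firm hires its best such set.

## 3 Method

### 3.1 Cutoffs

Fix a market, and let $m_w$ be the number of firms acceptable to $w$. Given $x\in\mathbb Z^W$, offer type $w$ to its $\min\{x_w,m_w\}$ best acceptable firms, or to none if $x_w\le0$. Let $O_f(x)$ be the set of types offered to $f$. Put $u_w(x)=\max\{x_w-m_w,0\}+\min\{x_w,0\}$, and define the excess demand
$$Z(x)=\sum_{f\in F} ind\big(Ch_f(O_f(x))\big)+u(x)-q. \tag{3.1}$$

**Lemma 1.** *For all $x$ and $w$, $Z(x+e_w)-Z(x)\in\Delta_w\cup\{0\}$. If $Z(x)=0$, then $\mu(f)=Ch_f(O_f(x))$ is a stable matching.*

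We extend $Z$ to real cutoffs by affine interpolation on the Freudenthal triangulation. Its simplices have vertices
$$x,\quad x+e_{\pi(1)},\quad x+e_{\pi(1)}+e_{\pi(2)},\quad\dots,\quad x+\mathbf 1,$$
where $x$ is integral and $\pi$ orders the coordinates. On each simplex, column $w$ of the derivative is either zero or a response to $w$. A zero of the extension is integral if the derivative on its simplex has determinant 1.

### 3.2 A refinement of the degree

Degree theory gives a zero at which the derivative has positive determinant. This is enough for Corollary 1. For Theorem 1 we need a zero whose derivative lies in one particular component of the matrices with positive determinant.

Let $\mathcal U$ be an open set of $n\times n$ matrices. Its **chambers** are the connected components of $\{J\in\mathcal U:\det J>0\}$.

**Lemma 2.** *Each $S\in\mathcal U$ with $\det S\ge0$ lies in the closure of exactly one chamber $\chi(S)$. The map $\chi$ is locally constant.*

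Let $G:\mathbb R^n\to\mathbb R^n$ be continuous and affine on each simplex of the triangulation. Call $b$ **generic** if none of its preimages lies on the boundary of a simplex. Recall that $G$ is proper if preimages of bounded sets are bounded.

**Theorem 3.** *Let $\mathcal U$ be open and convex, and let $C$ be a chamber. Suppose $G$ is proper and its derivative on each simplex is a nonsingular matrix in $\mathcal U$. Suppose some generic value has exactly one preimage, and the derivative there lies in $C$. Then every generic value has a preimage at which the derivative lies in $C$.*

The idea is as follows. The difference of two solutions of $G(x)=b$ lies in the kernel of a matrix in $\mathcal U$. Join the two solutions by an edge if that matrix borders $C$. Give a solution weight $t$ if its derivative lies in $C$. Otherwise give it weight $\pm t/(1+t)$, according to the sign of the determinant. Now sum, over all cliques of this graph, the product of the weights.

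We show that this sum does not depend on $b$, so it equals $1+t$. If no solution had its derivative in $C$, the sum would stay bounded as $t\to\infty$. The usual degree is the first-order term of the sum at $t=0$.

Theorem 3 yields integer zeros.

**Lemma 3.** *Let $K$ be a sector whose weakly linked response matrices all have determinant 1. Suppose $Z:\mathbb Z^K\to\mathbb Z^K$ satisfies:*

(a) *$Z(x+e_w)-Z(x)\in\Delta^K_w\cup\{0\}$ for all $x$ and $w$;*

(b) *$Z(x)-x$ is bounded, and is constant once all coordinates of $x$ are large enough.*

*Then $Z$ has a zero.*

### 3.3 Markets without a stable matching

If $\det J\ge2$, the lattice $J\mathbb Z^K$ misses some unit vector. We build a market whose demand has derivative $J$ in a large central region of cutoffs, and we choose a supply that demand skips in that region. Farther out, the responses must turn into those of simple firms without creating a solution. A linking path tells us how: we follow it slowly, on a logarithmic scale.

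**Lemma 4.** *Suppose a linked response matrix of $K$ has determinant at least 2. Then there are sequences $d_w^1,d_w^2,\ldots\in\Delta_w^K$, one for each $w\in K$ and each eventually equal to $e_w$, and a unit vector $b$ such that*
$$G(x):=\sum_{w\in K}\operatorname{sign}(x_w)\sum_{k=1}^{|x_w|}d_w^k\ \ne\ b\qquad\text{for all }x\in\mathbb Z^K. \tag{3.2}$$

Each $d_w^k$ is then realized by a firm, and the index $k$ determines where type $w$ ranks that firm.

### 3.4 Relation to the integer programming and fixed-point methods

The integer programming method starts from an arbitrary fractional solution, so it needs a condition under which each such solution can be rounded. The monotone fixed-point method (Adachi, 2000; Fleiner, 2003) selects an extreme solution and can ignore the others, but it needs an order. Theorem 3 selects a solution without an order. Determinants then need to be controlled only in the selected chamber, and Lemma 4 shows that they must be controlled there.

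## 4 Application

We now consider firms that substitute among groups of complementary workers.

A **crew structure** on a sector $K$ has two parts. The first is a family $\mathcal L$ of nonempty subsets of $K$, called **teams**. It contains all singletons, and any two teams are disjoint or nested. The maximal teams $T_1,\dots,T_r$ partition $K$ and are called **crews**. The second part is a side $\sigma_i\in\{1,-1\}$ for each crew.

**Definition 4.** The domain **respects** the crew structure if, for each $i$ and each $w\in T_i$, every element of $\Delta_w^K$ has the form
$$ind(T)-\sum_{j\in E}\sigma_i\sigma_j\,ind(T_j),\qquad w\in T\in\mathcal L,\quad E\subseteq\{1,\dots,r\}\setminus\{i\}. \tag{4.1}$$

In words, a firm that takes on a new worker hires a team containing her. It may also dismiss whole crews of her side and hire whole crews of the other side.

**Theorem 4.** *A domain that respects a crew structure on each sector guarantees a stable matching.*

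Suppose first that all crews are singletons. With one side, Theorem 4 is the existence theorem for substitutable preferences. With two sides, it is existence under the same-side substitutability and cross-side complementarity of Ostrovsky (2008). The condition of Huang (2021) is covered because, under it, each sector lies within a group of substitutes.

**Example 2.** Hospitals hire complete surgical crews and have arbitrary substitutable preferences over crews. Each clinic wants one fixed team inside a crew. By Theorem 4, a stable matching always exists.

If some crew has three members, they are mutual complements, so none of the three conditions just mentioned applies. If there are at least eight crews, the construction in the Introduction gives a response matrix of determinant 4. Thus neither total unimodularity nor Corollary 1 applies.

## 5 Appendix

Lemma 3 uses Theorem 3, whose proof in Section 5.4 uses only Lemma 2.

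### 5.1 Proofs of the lemmata

*Proof of Lemma 1.* If $0\le x_w<m_w$, raising $x_w$ by one offers $w$ to one more firm and leaves $u$ unchanged. Otherwise it leaves the offers unchanged and adds $e_w$ to $u$. This proves the first claim.

Let $Z(x)=0$. If $x_w<0$, then $Z_w(x)=x_w-q_w<0$. Hence $x\ge0$, and $\mu$ is a matching that leaves $u_w(x)\ge0$ workers of type $w$ unmatched. Only acceptable firms employ workers.

If $u_w(x)>0$, then $w$ is offered to all acceptable firms. If a firm hires $w$, then $w$ is offered to it and to every firm that $w$ ranks higher. So $\mu(f)\subseteq A_f(\mu)\subseteq O_f(x)$, which gives $Ch_f(A_f(\mu))=\mu(f)$. ∎

*Proof of Lemma 2.* It suffices to find an open neighborhood $V\subseteq\mathcal U$ of $S$ such that $V\cap\{\det>0\}$ is connected and is dense in $V\cap\{\det\ge0\}$. This is clear if $\det S>0$.

Let $S$ have rank $r<n$. After multiplying on both sides by matrices of positive determinant, we may assume $S=\operatorname{diag}(I_r,0)$. A nearby matrix $\begin{pmatrix}A&B\\ B'&D\end{pmatrix}$ has coordinates $(A,B,B',E)$, where $E=D-B'A^{-1}B$. Its determinant is $\det A\cdot\det E$, with $\det A>0$.

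Let $V$ be a product of small balls in these coordinates. The matrices $E$ of positive determinant form a path-connected set that is invariant under positive scaling. So those in a ball about 0 form a connected set. Every singular $E$ in the ball is a limit of them. ∎

*Proof of Lemma 3.* Extend $Z$ by interpolation. Property (b) persists. On each simplex, $Z(x)=Jx+c$, where $c$ is integral and column $w$ of $J$ lies in $\Delta_w^K\cup\{0\}$. Only finitely many derivatives $J$ occur, and $I$ is one of them.

The images of the simplices with singular derivative form a null set. Fix $b$ outside this set.

**Claim.** The point $b$ lies in the image of a simplex whose derivative is a weakly linked response matrix.

Choose a nonsingular fully mixed matrix $J^\circ$; one exists near $I$. For $0<\delta<1$ and any matrix $J$, write $J_\delta=(1-\delta)J+\delta J^\circ$. Let
$$G(x)=(1-\delta)Z(x)+\delta J^\circ x .$$
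Fix $\delta$ so small that:

1. $J_\delta$ is nonsingular for every derivative $J$ of $Z$.
2. For every nonsingular derivative $J$, the determinant keeps its sign on the segment $[J,J_\delta]$.
3. For every simplex $\tau$, $b\in G(\tau)$ implies $b\in Z(\tau)$.

Requirement 1 can be met because $\det J_\delta$ is a nonzero polynomial in $\delta$. Requirement 2 follows from continuity. For requirement 3, note that $G(x)-I_\delta x$ is bounded uniformly in $\delta$. So for small $\delta$ the preimages of $b$ lie in a fixed finite set of simplices, on which $G\to Z$ uniformly as $\delta\to0$.

Let $\mathcal Q=(1-\delta)\mathcal H_K+\delta J^\circ$, a polytope of fully mixed matrices. Let $\mathcal Q_\varepsilon$ be the set of matrices with unit diagonal at entrywise distance less than $\varepsilon$ from $\mathcal Q$.

The compact semialgebraic set $\mathcal Q\cap\{\det\ge0\}$ has finitely many components, each compact and path-connected (Basu, Pollack and Roy, 2006). Take disjoint open neighborhoods of them. By compactness, these cover $\mathcal Q_\varepsilon\cap\{\det\ge0\}$ for small $\varepsilon$. Fix such an $\varepsilon$. Then:

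$(*)$ Two points of $\mathcal Q$ joined by a path in $\mathcal Q_\varepsilon\cap\{\det>0\}$ are joined by a path in $\mathcal Q\cap\{\det\ge0\}$.

Let $\mathcal U$ consist of the matrices obtained from $\mathcal Q_\varepsilon$ by multiplying columns by positive numbers. It is a product of open convex cones, one for each column. It contains every derivative of $G$, because a zero column of $J$ becomes $\delta$ times a column of $J^\circ\in\mathcal Q$. Let $C$ be the chamber of $I_\delta$.

Since $G(x)-I_\delta x$ is bounded, $G$ is proper. Take $T$ large and a generic value within distance 1 of $G(T\mathbf 1)$. Its preimages lie within a distance of $T\mathbf 1$ that is independent of $T$. By (b), $G$ is affine in that region, with derivative $I_\delta$. So this value has exactly one preimage, and Theorem 3 applies.

Approximate $b$ by generic values. Their preimages lie in finitely many simplices, so $b\in G(\tau)$ for some simplex $\tau$ on which the derivative $J_\delta$ of $G$ lies in $C$. By requirement 3, $b\in Z(\tau)$. By the choice of $b$, the derivative $J$ of $Z$ on $\tau$ is nonsingular. Hence $J$ is a response matrix and $J_\delta\in\mathcal Q$. By requirement 2, $\det J>0$.

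Join $I_\delta$ to $J_\delta$ by a path in $C$, and rescale the columns to have unit diagonal. By $(*)$, the two matrices are joined in $\mathcal Q\cap\{\det\ge0\}$. Adding the segments $[I,I_\delta]$ and $[J_\delta,J]$ shows that $J$ is weakly linked. This proves the claim.

Now let $b\to0$ outside the null set. The simplices given by the claim belong to a finite set. So $0\in Z(\tau)$ for a simplex $\tau$ on which $Z(x)=Jx+c$ with $\det J=1$. The zero $x=-J^{-1}c$ is integral. ∎

*Proof of Lemma 4.* All norms are maximum norms. Let $J$ be linked with $\det J\ge2$. We may take its path to be polygonal. Parametrize it as $J(s)$, $s\ge0$, with $J(s)=J$ for $s\le1$ and $J(s)=I$ for $s\ge2$. There are $L,\kappa>0$ such that each column $J_w(s)$ is $L$-Lipschitz in $s$ and
$$\|J(s)x\|\ge\kappa\|x\|\quad\text{for all } s \text{ and } x.$$
Write $J_w(s)=\sum_{d\in\Delta_w^K}\lambda_{w,d}(s)\,d$ as a convex combination, with all weight on $J_w$ when $s\le1$.

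Let $R\geq2$ be an integer and put $s_k=\log k/\log R$. For $k\le R^2$, choose $d_w^k$ to be an element $d$ that maximizes the deficit
$$\sum_{j\le k}\lambda_{w,d}(s_j)-\big|\{j<k:d_w^j=d\}\big|.$$
For $k>R^2$, let $d_w^k=e_w$. Note that $d_w^k=J_w$ for $k\le R$.

Before each choice the deficits sum to 1, so the chosen one is positive. After each choice they therefore all exceed $-1$ and sum to 0. Hence, with $\beta=2\max_w|\Delta_w^K|$,
$$\Big\|\sum_{k\le l}\big(d_w^k-J_w(s_k)\big)\Big\|\le \beta\quad\text{for all } l.$$

The lattice $J\mathbb Z^K$ is a proper sublattice of $\mathbb Z^K$. Let $b$ be a unit vector outside it. If $\|x\|\le R$, then $G(x)=Jx\ne b$. If $M=\|x\|>R$, then
$$\|G(x)-J(s_M)x\|\le n\beta+\frac{nL}{\log R}\sum_{k=1}^M\log\frac Mk\le n\beta+\frac{nLM}{\log R},$$
because $M^M/M!\le e^M$. Thus $\|G(x)\|\ge(\kappa-nL/\log R)M-n\beta$. For $R$ large this exceeds 1 for all $M>R$, so again $G(x)\ne b$. ∎

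### 5.2 Proof of Theorem 1

*Part (i).* Take the sequences and the vector $b$ from Lemma 4. For $k\le0$, put $d_w^k=d_w^{1-k}$. Let $m$ be the number of pairs $(w,k)\in K\times\mathbb Z$ with $d_w^k\ne e_w$, which is finite, and let $N=m+2$.

Create a firm $f_{w,k}$ for each $w\in K$ and $-N<k\le N$. Give it a preference from the domain and a set $S_{w,k}\not\ni w$ such that its response to $w$ at $S_{w,k}$ restricts to $d_w^k$. If $d_w^k=e_w$, use the simple preference and $S_{w,k}=\emptyset$.

Each type $v\in W$ ranks first, in any order, the firms $f_{w,k}$ with $v\in S_{w,k}$. There are at most $m$ of them. If $v\in K$, it next ranks $f_{v,-N+1},\dots,f_{v,N}$ in this order. All other firms are unacceptable to $v$.

For $x\in\{-N,\dots,N\}^K$, let $f_{w,k}$ choose from $S_{w,k}\cup\{w\}$ if $k\le x_w$, and from $S_{w,k}$ otherwise. Let $D(x)\in\mathbb Z^K$ be the resulting demand for the types in $K$. With $G$ as in (3.2),
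$$D(x)=D(0)+G(x),\qquad N+x_w\le D_w(x)\le N+x_w+m.$$
Set $q_w=D_w(0)+b_w$ for $w\in K$, and $q_v=N$ for $v\notin K$. Then $m<q_v<2N$ for every type $v$.

Suppose $\mu$ is stable. Since $q_v>m$, some worker of type $v$ is not employed by the first group of firms in $v$'s ranking. So $v$ is available to all firms in that group. The set available to $f_{w,k}$ is therefore $S_{w,k}$ or $S_{w,k}\cup\{w\}$, and the firm hires $w$ exactly in the second case.

If $f_{w,k}$ hires $w$, then $w$ is available to $f_{w,k'}$ for all $k'<k$. Hence employment in $K$ equals $D(x)$ for some $x$.

If a worker of type $w\in K$ were unmatched, we would have $x_w=N$ and $D_w(x)\ge2N>q_w$, which is impossible. So $D_w(x)=q_w$ for all $w\in K$. This says $G(x)=b$, contradicting (3.2).

*Part (ii).* Take any market and its excess demand (3.1). Order the sectors so that no type affects a type in an earlier sector. By Lemma 1, the coordinates of $Z$ in a sector do not depend on the cutoffs of later sectors.

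Fix the cutoffs outside a sector $K$. The $K$-coordinates of $Z$, as a function of the cutoffs in $K$, satisfy (a) and (b) of Lemma 3. We can therefore clear the sectors one after another, without disturbing those already cleared. This gives a zero of $Z$, and Lemma 1 gives a stable matching.

*Part (iii).* Under full-dimensionality, the affine hull of $\Delta_w^K$ is the whole hyperplane $\{d:d_w=1\}$. So the positive column rescalings of fully mixed matrices form an open set $\mathcal U$.

Let $\gamma:[0,1]\to\mathcal H_K$ weakly link $I$ to $J$. For small $s_0>0$, the determinant of $\gamma(s)$ is positive on $[0,s_0]$ and on $[1-s_0,1]$. By Lemma 2, $\chi(\gamma(s))$ is constant on $[s_0,1-s_0]$. So $\gamma(s_0)$ and $\gamma(1-s_0)$ lie in one chamber. Join them within it and rescale the columns to have unit diagonal. This shows that $J$ is linked. ∎

The last argument uses only the conclusion of Lemma 2. Suppose the gradient of the determinant within $\mathcal H_K$ is nonzero at every singular fully mixed matrix. The implicit function theorem then gives that conclusion on the set of fully mixed matrices, whatever its dimension. This justifies the remark after Theorem 1.

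### 5.3 Proof of Theorem 2

If $\Delta$ is totally unimodular, Corollary 1 applies.

Suppose it is not. By reversibility, each response is supported in a single sector. Hence some sector $K$ has a subset $V$ and responses $d^1,\dots,d^{|V|}$ whose restrictions to $V$ form a matrix $B$ with $|\det B|\ge2$.

Define $M\in\mathcal H_K$ as follows. For $w\in V$, column $w$ is the average of the vectors $d^j_w\,d^j\in\Delta_w^K$ over those $j$ with $d_w^j\ne0$. For $w\notin V$, column $w$ is $e_w$. The determinant of $M$ equals that of its $V\times V$ block, and the same holds for all matrices on the path below.

The block of $M$ is $BB^{\top}\Lambda^{-1}$, where $\Lambda$ is the diagonal part of $BB^{\top}$. Since $(1-s)\Lambda+sBB^{\top}$ is positive definite for $0\le s\le1$, the determinant is positive on $[I,M]$.

The determinant is linear in each column. So we can move the columns in $V$, one at a time and along segments, to one of the vectors being averaged, without ever lowering the determinant. We arrive at a linked response matrix. Its $V\times V$ block is nonsingular and consists of columns of $B$ up to sign. Its determinant is thus $|\det B|\ge2$, and Theorem 1(i) applies. ∎

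### 5.4 Proof of Theorem 3

**Step 1: a graph on the solutions.** Let $X$ be the set of $\xi\ne0$ such that $S\xi=0$ for some $S\in\mathcal U$. For $\xi\in X$, the set $\{S\in\mathcal U:S\xi=0\}$ is convex and consists of singular matrices. By Lemma 2, $\chi$ is constant on it. Call this chamber $\chi(\xi)$, and note that $\chi(-\xi)=\chi(\xi)$.

If $S\xi=0$ and $\eta$ is close to $\xi$, then $S-(S\eta)\eta^{\top}/(\eta^{\top}\eta)$ is close to $S$ and annihilates $\eta$. So $X$ is open, and $\chi$ is locally constant on $X$.

Suppose $x\ne x'$ and $G(x)=G(x')$. Cut the segment $[x,x']$ into finitely many pieces, each lying in a simplex. This gives $0=G(x')-G(x)=S(x'-x)$, where $S$ is a convex combination of derivatives of $G$. By convexity $S\in\mathcal U$, so $x'-x\in X$.

Call $x$ and $x'$ **adjacent** if $\chi(x'-x)=C$. A **clique** is a set of pairwise adjacent points. Singletons and the empty set are cliques.

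**Step 2: the sum.** Every value has finitely many preimages, since $G$ is proper and is injective on each simplex. Fix $t>0$. For $x$ in the interior of a simplex with derivative $J$, let
$$\omega(x)=\begin{cases}t,&J\in C,\\[2pt] \operatorname{sign}(\det J)\,\dfrac{t}{1+t},&J\notin C.\end{cases}$$
For generic $b$, let
$$P(b)=\sum_{\text{cliques }Q\subseteq G^{-1}(b)}\ \prod_{x\in Q}\omega(x).$$

**Step 3: $P$ is constant.** Let $E$ be the image of the faces of dimension at most $n-2$. By properness, $E$ is a locally finite union of simplices of dimension at most $n-2$. So $\mathbb R^n\setminus E$ is open and connected. Generic values are dense in it. It therefore suffices to show that $P$ is constant on the generic values near any $b^*\notin E$.

Let $y^1,\dots,y^k$ be the preimages of $b^*$. Each lies in the interior of a simplex, or in the relative interior of a facet shared by two simplices. Choose disjoint open balls $U_i$ around the $y^i$, each meeting only the simplices that contain its center. By Step 1, we can make them so small that
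$$\chi(x'-x)=\chi(y^j-y^i)\quad\text{for all } x\in U_i,\ x'\in U_j,\ i\ne j.$$

For generic $b$ near $b^*$, all preimages of $b$ lie in these balls. Let $p_i(b)$ be the sum of the products of weights over the nonempty cliques in $G^{-1}(b)\cap U_i$. Then
$$P(b)=\sum_{\text{cliques }Q\subseteq\{y^1,\dots,y^k\}}\ \prod_{y^i\in Q}p_i(b).$$
We show that no $p_i(b)$ depends on $b$.

If $y^i$ is interior to a simplex, then $b$ has exactly one preimage in $U_i$, and its weight is fixed.

Otherwise, let $J$ and $J'$ be the derivatives on the two sides of the facet. They agree on the directions of the facet. So $J-J'$ has rank at most one, and the determinant is affine on the segment $[J,J']\subseteq\mathcal U$. There are two cases.

*The determinants have the same sign.* The two halves of $U_i$ are mapped to opposite sides of the image of the facet, so $b$ has exactly one preimage in $U_i$. The segment $[J,J']$ contains no singular matrix, so both or neither of $J,J'$ lie in $C$. The weight is therefore the same on either side.

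*The determinants have opposite signs*, say $\det J>0>\det J'$. The two halves are mapped to the same side. Either $b$ has no preimage in $U_i$, and $p_i(b)=0$, or it has two preimages $x,x'$, one in each half.

In the latter case, $S(x'-x)=0$ for some $S\in[J,J']$. The determinant is positive on $[J,S)$, so $\chi(x'-x)$ is the chamber of $J$. If $J\in C$, the two points are adjacent and
$$p_i(b)=t-\frac{t}{1+t}-\frac{t^2}{1+t}=0.$$
If $J\notin C$, they are not adjacent and
$$p_i(b)=\frac{t}{1+t}-\frac{t}{1+t}=0.$$

**Step 4: conclusion.** At the value in the hypothesis, $P=1+t$. So $P(b)=1+t$ for every generic $b$ and every $t>0$. Suppose $b$ has $k$ preimages and none has its derivative in $C$. Then every weight is less than 1 in absolute value, so $|P(b)|\le2^k$ for all $t$. This is a contradiction. ∎

### 5.5 Proof of Theorem 4

Fix a sector $K$. Multiplying the rows and the columns of each crew $T_i$ by $\sigma_i$ fixes $I$ and preserves determinants. So we may assume that all $\sigma_i=1$.

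By (4.1), a fully mixed matrix has the form $M=B-UV$. Here $B$ is the block diagonal part of $M$, with one block for each crew. The columns of $U$ are the vectors $ind(T_j)$, and $V\ge0$ is an $r\times K$ matrix. Both $B$ and $V$ depend linearly on $M$. Column $w$ of $B$ is a convex combination $\sum_{T\ni w}\lambda_{w,T}\,ind(T)$ over teams, with $\lambda_{w,\{w\}}>0$.

We first show that
$$0<\det B\le1\qquad\text{and}\qquad B^{-1}\mathbf 1\gg0.\tag{5.1}$$
The types can be ordered so that every team is an interval. Hence the indicator vectors of teams are totally unimodular, and $\det B\le1$ by linearity in each column.

For the other two claims we use induction on teams. For a team $T$, let $B_T$ be the $T\times T$ matrix whose column $w$ is $\sum_{w\in T'\subseteq T}\lambda_{w,T'}\,ind(T')$. For a singleton, $B_T$ is a positive number. Any other team is partitioned by its maximal proper subteams. So $B_T=B'+\mathbf 1\lambda^{\top}$, where $\lambda\ge0$ and $B'$ is block diagonal with the matrices of these subteams as blocks. By induction, $\det B'>0$ and $z=(B')^{-1}\mathbf 1\gg0$. Then
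$$\det B_T=(1+\lambda^{\top}z)\det B'>0,\qquad B_T^{-1}\mathbf 1=\frac{z}{1+\lambda^{\top}z}\gg0.$$
Applying this to the crews proves (5.1).

Let $\Theta=VB^{-1}U$. By (5.1), $\Theta$ is a nonnegative $r\times r$ matrix, and
$$\det M=\det B\cdot\det(I-\Theta).$$
For $j\ne i$, $\Theta_{ji}>0$ whenever some type in $T_i$ affects a type in $T_j$. Since $K$ is a sector, $\Theta$ is irreducible, unless $r=1$ and $\Theta=0$. Let $\rho$ be its spectral radius.

Let $M(s)$, $0\le s\le1$, weakly link $I$ to a response matrix $J$. We claim that $\rho(s)\le1$ for all $s\in(0,1)$. The set of such $s$ is closed in $(0,1)$. It is nonempty because $\Theta\to0$ as $s\to0$.

To see that it is open, it suffices to consider a point with $\rho(s)=1$. By the Perron–Frobenius theorem, 1 is a simple eigenvalue there. The other real eigenvalues are less than 1, and the remaining ones come in conjugate pairs. Thus near $s$ we have $\det(I-\Theta)=(1-\rho)h$, with $h$ continuous and positive. Since $\det M\ge0$ on the path, $\rho\le1$ near $s$. This proves the claim.

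If $\rho=1$, then $\det(I-\Theta)=0$. If $\rho<1$, then
$$\log\det(I-\Theta)=-\sum_{k\ge1}\frac{\operatorname{tr}\Theta^k}{k}\le0.$$
Together with (5.1), this gives $\det M(s)\le1$ on $(0,1)$, and so $\det J\le1$ by continuity. Since $\det J$ is a positive integer, it equals 1. Theorem 1(ii) completes the proof. ∎

## References

Adachi, H. (2000). On a characterization of stable matchings. *Economics Letters* 68.

Azevedo, E. M., and J. D. Leshno (2016). A supply and demand framework for two-sided matching markets. *Journal of Political Economy* 124.

Baldwin, E., and P. Klemperer (2019). Understanding preferences: "Demand types", and the existence of equilibrium with indivisibilities. *Econometrica* 87.

Balinski, M., and T. Sönmez (1999). A tale of two mechanisms: Student placement. *Journal of Economic Theory* 84.

Basu, S., R. Pollack, and M.-F. Roy (2006). *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer.

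Boros, E., V. Gurvich, and A. Vasin (1997). Stable families of coalitions and normal hypergraphs. *Mathematical Social Sciences* 34.

Che, Y.-K., J. Kim, and F. Kojima (2019). Stable matching in large economies. *Econometrica* 87.

Csáji, G. (2026). Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

Dancer, E. N., and P. Hess (1991). Stability of fixed points for order-preserving discrete-time dynamical systems. *Journal für die reine und angewandte Mathematik* 419.

Danilov, V., G. Koshevoy, and K. Murota (2001). Discrete convexity and equilibria in economies with indivisible goods and money. *Mathematical Social Sciences* 41.

Eaves, B. C., and H. Scarf (1976). The solution of systems of piecewise linear equations. *Mathematics of Operations Research* 1.

Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. *Mathematics of Operations Research* 28.

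Gale, D., and L. S. Shapley (1962). College admissions and the stability of marriage. *American Mathematical Monthly* 69.

Hatfield, J. W., and F. Kojima (2008). Matching with contracts: Comment. *American Economic Review* 98.

Huang, C. (2021). Unidirectional substitutes and complements. arXiv:2108.12572.

Huang, C. (2022a). Two-sided matching with firms' complementary preferences. arXiv:2205.05599.

Huang, C. (2022b). Firm-worker hypergraphs. arXiv:2211.06887.

Huang, C. (2023a). Stable matching: An integer programming approach. *Theoretical Economics* 18, 37–63. arXiv:2103.03418.

Huang, C. (2023b). Concave many-to-one matching. arXiv:2309.04181.

Iimura, T., K. Murota, and A. Tamura (2005). Discrete fixed point theorem reconsidered. *Journal of Mathematical Economics* 41.

Kelso, A. S., and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. *Econometrica* 50.

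Nguyen, T., and R. Vohra (2018). Near-feasible stable matchings with couples. *American Economic Review* 108.

Ostrovsky, M. (2008). Stability in supply chain networks. *American Economic Review* 98.

Roth, A. E. (1984). Stability and polarization of interests in job matching. *Econometrica* 52.

Sönmez, T., and M. U. Ünver (2010). Course bidding at business schools. *International Economic Review* 51.

Sun, N., and Z. Yang (2006). Equilibria and indivisibilities: Gross substitutes and complements. *Econometrica* 74.
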